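\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Arc-quasianalytic functions: a short proof]{A short proof of the theorem on arc-quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
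Let $y=f(x)$ be a real-valued solution of a nontrivial equation $G(x,y)=0$ in a
quasianalytic class. Bierstone, Milman and Valette showed that $f$ is quasianalytic
along all quasianalytic arcs exactly when it can be made quasianalytic by local
blowings-up. We give a short proof, based on one induction in which the solution is
divided by a monomial of its own size. The only theorem on quasianalytic functions
that we quote is the transformation of a single function to normal crossings.
\end{abstract}

\maketitle

\section{Introduction}

A function is \emph{arc-analytic} if composing it with an analytic arc always gives an
analytic function. The notion is due to Kurdyka \cite{K}. Bierstone and Milman showed
that the arc-analytic functions with subanalytic graph are those which local
blowings-up can make analytic \cite[Thm.\,1.4]{BMarc}, and Parusi\'nski gave a second
proof using fractional power series \cite{P}. Both arguments depend on Weierstrass
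preparation.

A \emph{quasianalytic class} $\cQ$ is a class of $\cC^\infty$ functions which admits the
usual operations of differential calculus and contains no nonzero flat germ
(Section \ref{sec:classes}). Such classes come from Denjoy--Carleman estimates and from
polynomially bounded $o$-minimal structures \cite{BMsel}, \cite{RSW}. The Weierstrass
theorems are not available in this generality (see \cite{Ch}), but resolution of
singularities is \cite{BMinv}, \cite{BMsel}. Bierstone, Milman and Valette \cite{BMV}
used it to prove Theorem \ref{thm:main} below. The purpose of this note is to give a
simpler proof of their result.

Fix a quasianalytic class $\cQ$.

\begin{definition}
A real-valued function $f$ on a $\cQ$-manifold $M$ is \emph{arc-quasianalytic} if
$f\circ\xi$ is of class $\cQ$ for each $\cQ$-mapping $\xi$ from an open interval to $M$.
\end{definition}

A \emph{local blowing-up} of $M$ is a blowing-up of an open subset, followed by the
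inclusion in $M$. Centres are nowhere dense and may be empty. A \emph{modification} is a
composite of finitely many local blowings-up that are \emph{admissible}: each centre is
smooth and has normal crossings with the exceptional divisor created so far. A family
of $\cQ$-mappings $\pi_j:U_j\to U$ is a \emph{locally finite covering} if
$\pi_j(U_j)\subset V_j$ for some locally finite open covering $\{V_j\}$ of $U$, and each
compact subset of $U$ is a finite union of sets $\pi_j(K_j)$, with $K_j\subset U_j$ compact.

\begin{theorem}[{\cite[Thm.\,1.2]{BMV}}]\label{thm:main}
Let $U\subset\IR^n$ be open and connected, and let $f:U\to\IR$ satisfy
$G(x,f(x))\equiv0$, where $G\in\cQ(U\times\IR)$ is not identically zero. Then $f$ is
arc-quasianalytic if and only if $U$ has a locally finite covering by modifications
$\pi_j:U_j\to U$ such that every $f\circ\pi_j$ is quasianalytic.
\end{theorem}

The proof in \cite{BMV}, which is the only earlier proof we know, lowers the order $d$
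of the equation in $y$. After the coefficient of $y^{d-1}$ has been removed, the
solution is divided by a monomial of size $\max_{k<d}|c_k|^{1/(d-k)}$, where the $c_k(x)$
are the coefficients. The exponents of this monomial may be fractional, and the
quotient is then not necessarily arc-quasianalytic. This leads to the hardest part of
the argument, a second iteration on ramified equations
\cite[Section 5, Case II and Claim 5.1]{BMV}.

We divide instead by a monomial of the same size as the solution itself, which we find
among the slopes of the Newton polygon (Lemma \ref{lem:newton}). Its exponents are
always integers and the quotient always has a nonzero limit, so the order drops at
once and no ramified equation appears. We also run the induction on quotients of
arc-quasianalytic functions by quasianalytic ones, so that nothing has to be extended
across a divisor along the way. One topological observation about these quotients
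(Lemma \ref{lem:limit}) supplies every limit that is needed. It takes the place of the
continuity lemmas \cite[Lemmas 4.1, 4.3]{BMV} and of curve selection. Finally, we do
not need resolution of ideals that are not finitely generated \cite[Thm.\,3.1]{BMV}.

Several ingredients are borrowed. The induction on $d$, with removal of the coefficient
of $y^{d-1}$, is that of \cite{BMarc}, \cite{BMV}. Integrality of an exponent is proved
by restriction to lines, as in Case I of \cite{BMV}, and the use of connectedness in
Lemma \ref{lem:limit} comes from the proof of \cite[Lemma 4.3]{BMV}. Comparing the two
largest terms of an equation is Newton's method. Our quotients are a simple analogue
of the arc-meromorphic functions of Kurdyka and Parusi\'nski \cite{KP}.

Quasianalytic equations and definable functions are also treated in \cite{BB},
\cite{BBB}, \cite{N} and \cite{RS}. The transformations used there include power
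substitutions, which Theorem \ref{thm:main} does not allow.

\section{Quasianalytic classes}\label{sec:classes}

The setting is that of \cite{BMsel}, \cite{BMV}. For each $n$, $\cQ$ is a sheaf of
$\IR$-algebras of $\cC^\infty$ functions on $\IR^n$. These sheaves contain the
polynomials, are closed under composition, and satisfy the following conditions.
\begin{enumerate}
\item An element of $\cQ(V)$ that vanishes on $V\cap\{x_i=c\}$ is divisible by $x_i-c$
in $\cQ(V)$.
\item The inverse function theorem holds in $\cQ$.
\item A germ of class $\cQ$ whose Taylor series is zero is itself zero.
\end{enumerate}
Then $\cQ$ is closed under differentiation, and the implicit function theorem holds in
$\cQ$. In particular, a germ with nonzero value is invertible; we call it a \emph{unit}.
We record three elementary facts.

\smallskip
(A) \emph{On a connected manifold, a $\cQ$-function that is not identically zero has a
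nonzero Taylor series at every point.} Indeed, the set where it is flat is closed, and
is open by (3). Its zero set is therefore nowhere dense. In one variable, its zeros are
isolated and of finite order.

\smallskip
(B) \emph{Let $B$ be a product of open intervals containing $0$. If the Taylor series
of $F\in\cQ(B)$ at $0$ is divisible by a monomial $x^\theta$, then $F$ is divisible by
$x^\theta$ in $\cQ(B)$.} Indeed, if $\theta_i>0$, then $F$ vanishes on $\{x_i=0\}$ by
(A). Divide by $x_i$ and repeat.

\smallskip
(C) \emph{Two arc-quasianalytic functions that agree on a dense open set are equal.}
Indeed, any point can be joined to the open set by a segment in a chart, and (A)
applies on the segment.

\section{Resolution of singularities}\label{sec:res}

Every manifold $M$ that we blow up is the source of a modification of $U$, and carries
the exceptional divisor $E$ of that modification. Admissibility always takes $E$ into
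account, so that a composite of modifications is a modification.

\begin{theorem}[{\cite[Thm.\,5.9]{BMsel}}]\label{thm:res}
Let $F$ be a nonzero $\cQ$-germ at $a\in M$. There are a neighbourhood $W$ of $a$ and a
finite composite $\s:W'\to W$ of admissible blowings-up such that, in suitable
coordinates centred at any point of $W'$, $F\circ\s$ is a monomial times a unit.
\end{theorem}

The mapping $\s$ is proper and surjective, and is a local diffeomorphism on a dense
open set. In particular, it pulls back nonzero germs to nonzero germs.

\begin{remark}
In \cite{BMsel} the theorem is stated for $E=\emptyset$, with the further conclusion
that the order of the strict transform of $F$ is locally constant on each centre $C$.
To allow for $E$, multiply $F$ by the local equations of the components of $E$. Order
is additive and upper semicontinuous, so the strict transform of each factor has
locally constant order on $C$. Hence, near a point of $C$, every component of the total
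exceptional divisor through that point either contains $C$ or is new. Since $C$ has
normal crossings with the new components, the equations of the components that do not
contain $C$ have independent differentials on $C$. By induction the total divisor has
normal crossings, and it follows that $C$ has normal crossings with it.
\end{remark}

We order $\IQ^n$ componentwise, and write $\IN=\{0,1,2,\dots\}$. The next lemma is
standard (cf.\ \cite[Lemma 4.7]{BMihes}).

\begin{lemma}\label{lem:order}
Given nonzero $\cQ$-germs $F_1,\dots,F_m$ at $a$, we can choose $\s$ as above so that,
in suitable coordinates centred at any point of $\s^{-1}(a)$, each $F_i\circ\s$ is
$x^{\al_i}$ times a unit, and the $\al_i$ are totally ordered.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:res} to the product of the $F_i$ and their nonzero differences.
Each factor becomes a monomial times a unit, by unique factorization of formal power
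series and (B). Suppose that $\al_i,\al_j$ are incomparable, and that
$(F_i-F_j)\circ\s$ is $x^\delta$ times a unit. Both $x^{\al_i}$ and $x^{\al_j}$ occur in
its Taylor series, so $\delta\le\al_i$ and $\delta\le\al_j$. But $x^\delta$ is a
multiple of $x^{\al_i}$ or of $x^{\al_j}$, a contradiction.
\end{proof}

\section{Preliminary lemmas}\label{sec:prelim}

\begin{definition}
A \emph{fraction} at $a\in M$ is a quotient $h=g/v$, where $g$ is arc-quasianalytic near
$a$ and $v$ is a nonzero $\cQ$-germ at $a$. Its \emph{domain} is $\{v\ne0\}$, which is
open and dense near $a$. A \emph{limit value} of $h$ is a limit in the circle
$\IP^1=\IR\cup\{\infty\}$ of a sequence $h(p_\nu)$, where $p_\nu\to a$ within the domain.
\end{definition}

Identities and limits involving a fraction always refer to its domain, near $a$. We can
remove from the domain the zero set of any nonzero $\cQ$-germ, by multiplying $g$ and
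$v$ by that germ. If $\s$ is as in Theorem \ref{thm:res}, then $h\circ\s$ is a fraction
at each point of $\s^{-1}(a)$.

\begin{lemma}\label{lem:limit}
A fraction at $a$ with at most countably many limit values has a limit in $\IP^1$ at $a$.
\end{lemma}

\begin{proof}
Let $B$ be a small open coordinate ball about $a$, and let $\Lambda_B$ be the closure of
$h(B\cap\{v\neq0\})$ in $\IP^1$. Take $p,q\in B\cap\{v\ne0\}$. On the segment $[p,q]$,
both $g$ and $v$ are quasianalytic and $v\not\equiv0$. By (A), the restriction of $h$ is
defined off a finite set and extends to a continuous path $[p,q]\to\Lambda_B$. Thus a
dense subset of $\Lambda_B$ lies in one connected component, and $\Lambda_B$ is
connected. The set of limit values is the decreasing intersection of the nonempty
compact connected sets $\Lambda_B$, so it is nonempty and connected. If it is
countable, it is a point.
\end{proof}

For $\g\in\IQ^n$ and $x_1\cdots x_n\neq0$, put
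$|x|^\g=|x_1|^{\g_1}\cdots|x_n|^{\g_n}$.

\begin{lemma}\label{lem:newton}
Let $I\subset\IN$ be finite and nonempty, and let
\begin{equation}\label{eq:H}
H(x,y)=\sum_{k\in I}e_k(x,y)\,x^{\al_k}y^k,
\end{equation}
where $\al_k\in\IN^n$ and the $e_k$ are units at $(0,0)$. Assume that the slopes
\[
\g_{kl}=\frac{\al_k-\al_l}{l-k}\in\IQ^n\qquad(k,l\in I,\ k<l)
\]
are totally ordered. Let $h$ be a fraction at $0\in\IR^n$ whose domain avoids the
coordinate hyperplanes. Suppose that $h$ tends to $0$ at $0$, that $h$ is not
identically zero near $0$, and that $H(x,h(x))=0$. Then there are $\be,\g\in\IN^n$ and a
nonempty set $J\subset I$ such that:
\begin{enumerate}
\item $h_1=h/x^\g$ has a finite nonzero limit at $0$;
\item $H_1(x,y)=x^{-\be}H(x,x^\g y)$ is quasianalytic near $\{0\}\times\IR$, and
\[
H_1(0,y)=\sum_{k\in J}e_k(0,0)\,y^k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence tending to $0$ on which $h\ne0$. Along it, the terms
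$e_k(x,h)x^{\al_k}h^k$ are nonzero and add up to zero. So there are at least two of
them, and the two largest absolute values differ by a factor of at most $\#I$. On a
subsequence, these two terms have fixed indices $i<j$. Put
\[
\g=\g_{ij},\qquad \rho(x)=|h(x)|/|x|^\g .
\]
The ratio of the two absolute values is $|e_j/e_i|\,\rho^{j-i}$, so $\rho$ has a limit
value $\la\in(0,\infty)$.

\emph{We claim that $\rho$ tends to $\la$.} The vectors $\al_k+k\g$, $k\in I$, are totally
ordered, because
\[
(\al_k+k\g)-(\al_l+l\g)=(l-k)(\g_{kl}-\g)\qquad(k<l).
\]
Let $\be$ be the least of them, and let $J=\{k\in I:\al_k+k\g=\be\}$. Dividing the
equation $H(x,h)=0$ by $|x|^\be$ gives
\[
\sum_{k\in I}\pm\, e_k(x,h)\,|x|^{\al_k+k\g-\be}\rho^k=0,
\]
with signs that depend on $x$. Every finite limit value of $\rho$ is therefore a root
of one of the finitely many nonzero polynomials $\sum_{k\in J}\pm\, e_k(0,0)y^k$. Hence
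the fraction $x^{\al_j}h^{j-i}/x^{\al_i}$, whose absolute value is $\rho^{j-i}$, has
finitely many limit values. The claim follows from Lemma \ref{lem:limit}.

\emph{Next, $\g\in\IN^n\setminus\{0\}$.} Choose a small cube about $0$ on which
$|h|\le1$ and $\la/2\le\rho\le2\la$, and a point $p$ of the domain in this cube. On the
line through $p$ parallel to the $x_r$-axis, $h$ is a bounded quotient of two nonzero
quasianalytic functions of $x_r$. So $|h|\sim c|x_r|^m$ as $x_r\to0$, for some $c>0$ and
$m\in\IN$. The bounds on $\rho$ force the $r$th component of $\g$ to equal $m$. Thus
$\g\in\IN^n$, and hence $\be\in\IN^n$. Also $\g\ne0$, since $h$ tends to $0$ and $\rho$
does not.

Now $h_1$ is a fraction whose limit values lie in $\{\la,-\la\}$, so
Lemma \ref{lem:limit} gives (1). Since $\g\neq0$, (2) can be read off from
\[
H_1(x,y)=\sum_{k\in I}e_k(x,x^\g y)\,x^{\al_k+k\g-\be}\,y^k. \qedhere
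\]
\end{proof}

\begin{remark}
For example, $h=x^2$ is a root of $y^3-x^3y+x^5-x^6$. The rescaling of \cite{BMV}
divides $h$ by $|x|^{3/2}$ and produces $|x|^{1/2}$. Lemma \ref{lem:newton} selects the
slope $2$ and produces the equation $xy^3-y+1-x=0$, which has order $1$ in $y$ at $(0,1)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Call a fraction $h$ at $a\in M$ \emph{resolvable} if there are finitely many
modifications $\tau_j:M_j\to M$ and compact sets $K_j\subset M_j$ such that
$\bigcup\tau_j(K_j)$ is a neighbourhood of $a$, and each $h\circ\tau_j$ coincides on a
dense open subset of $M_j$ with an element of $\cQ(M_j)$. By restriction, the images of
the $\tau_j$ can be taken to lie in any given neighbourhood of $a$.

If $h$ is resolvable, then so is $\vp+uh$, for any $\cQ$-germs $\vp,u$. Moreover, if $\s$
is as in Theorem \ref{thm:res}, then \emph{$h$ is resolvable at $a$ as soon as $h\circ\s$
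is resolvable at every point of $\s^{-1}(a)$}. Indeed, finitely many of the resulting
neighbourhoods cover a neighbourhood of the compact fibre $\s^{-1}(a)$, and their images
cover a neighbourhood of $a$ because $\s$ is proper and surjective.

\begin{proposition}\label{prop:main}
Let $h$ be a fraction at $a\in M$ with a finite limit $b$. Suppose that $H(x,h(x))=0$,
where $H$ is a $\cQ$-germ at $(a,b)$ and $H(a,\cdot)$ has finite order $d$ at $b$. Then
$h$ is resolvable.
\end{proposition}

\begin{proof}
Since $H(a,b)=0$, we have $d\ge1$. We use induction on $d$. The implicit function
theorem gives a $\cQ$-germ $\vp$ such that $\vp(a)=b$ and
$\partial_y^{d-1}H(x,\vp(x))=0$. Replace $h$ by $h-\vp$ and $H$ by $H(x,\vp(x)+y)$.
Then $b=0$ and, by (B),
\[
H(x,y)=\sum_{k\le d-2}c_k(x)\,y^k+e(x,y)\,y^d,
\]
where the $c_k$ are $\cQ$-germs and $e$ is a unit. If $d=1$, this gives $h=0$.

Let $d>1$. Put $c_{d-1}=0$, $c_d=1$ and $I=\{k\le d:c_k\not\equiv0\}$. Apply
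Lemma \ref{lem:order} to all products of at most $2d$ factors $c_k$, $k\in I$,
repetitions being allowed. It suffices to show that $h\circ\s$ is resolvable at a given
point of $\s^{-1}(a)$. Use the coordinates of the lemma at this point, write $h$ and $H$
again for the pull-backs, and remove the coordinate hyperplanes from the domain of $h$.

Each $c_k\circ\s$, $k\in I$, is $x^{\al_k}$ times a unit, so $H$ has the form
\eqref{eq:H}. For $i<j$ and $k<l$ in $I$, the exponents of the pull-backs of
$c_i^{l-k}c_l^{j-i}$ and $c_j^{l-k}c_k^{j-i}$ are comparable, and their difference is
$(j-i)(l-k)(\g_{ij}-\g_{kl})$. So the slopes are totally ordered.

If $h$ is identically zero near $0$, there is nothing to prove. Otherwise,
Lemma \ref{lem:newton} gives $h=x^\g h_1$, where the fraction $h_1$ has a finite limit
$b_1\ne0$ and $H_1(x,h_1(x))=0$. The polynomial $H_1(0,y)$ is nonzero, has degree at
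most $d$, and has no term in $y^{d-1}$. It is therefore not a constant multiple of
$(y-b_1)^d$, so its order at $b_1$ is less than $d$. By induction $h_1$ is resolvable,
and hence so is $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, ``only if'']
Let $a\in U$, and put $\omega_k(x)=\partial_y^kG(x,0)$, $k\in\IN$. By (A), the Taylor
series of the $\omega_k$ at $a$ are not all zero. We use a familiar device
(cf.\ \cite{RSW}, \cite{RS}): the ring of \emph{formal} power series is Noetherian, so
finitely many of these series, all nonzero, generate the same ideal as the whole
family. Apply Lemma \ref{lem:order} to the corresponding $\omega_k$.

Take the coordinates of the lemma on a small cube $B$ centred at a point of
$\s^{-1}(a)$. Let $\theta$ be the least of the exponents, attained by
$\omega_m\circ\s$, say. Then $x^\theta$ divides the Taylor series of every
$\omega_k\circ\s$, and hence that of $G(\s(x),y)$ at $(0,0)$. By (B),
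\[
G(\s(x),y)=x^\theta H(x,y),\qquad H\in\cQ(B\times\IR),\qquad \partial_y^mH(0,0)\ne0 .
\]
By (A), the zeros of $H(0,\cdot)$ are isolated and of finite order.

Regard $h=f\circ\s$ as a fraction with domain $\{x^\theta\ne0\}$. Then $H(x,h(x))=0$, so
each finite limit value of $h$ is a zero of $H(0,\cdot)$. By Lemma \ref{lem:limit}, $h$
has a limit. This limit is $f(a)$, because $f\circ\s$ is continuous on the line
$t\mapsto(t,\dots,t)$. Proposition \ref{prop:main} shows that $h$ is resolvable.
Consequently $f$ is resolvable at every $a\in U$. By (C), the resulting functions
$f\circ\tau_j$ are quasianalytic on all of $M_j$.

To assemble the covering, write $U$ as a union of compact sets $L_i\subset V_i$, where
$\{V_i\}$ is a locally finite open covering of $U$. Each $L_i$ is covered by finitely
many of the sets $\tau_j(K_j)$ just obtained. Restrict these $\tau_j$ to
$\tau_j^{-1}(V_i)$. The restrictions, for all $i$, form a locally finite covering,
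since a compact set $K\subset U$ is the union of the images of the compact sets
$K_j\cap\tau_j^{-1}(K\cap L_i)$.
\end{proof}

The converse is regarded as evident in \cite{BMV}. We include an argument, because an
arc may lie in the image of a centre and the blowings-up are only local.

\begin{proof}[Proof of Theorem \ref{thm:main}, ``if'']
It is enough to show that each germ at $0$ of a $\cQ$-arc $\xi$ in $U$ lifts to some
$U_j$. Write a compact neighbourhood of $\xi(0)$ as a finite union $\bigcup\pi_j(K_j)$.
The images in $U$ of all the centres of these $\pi_j$ form a set $Z$ of measure zero. Put
$t_\nu=1/\nu$ and $s_\nu=e^{-\nu}$. For almost every $w\in\IR^n$, none of the points
$\xi(t_\nu)+s_\nu w$ lies in $Z$. Fix such a $w$. After passing to a subsequence, these
points are the images of a convergent sequence $z_\nu$ in a single $K_j$.

Write $\pi_j$ as a sequence of local blowings-up $U_j=X_r\to\dots\to X_0=U$, and let
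$z^k_\nu$ be the image of $z_\nu$ in $X_k$. For each $k$, we construct $N\in\IN$ and a
$\cQ$-germ $\Psi:(\IR^2,0)\to X_k$ such that $\Psi(t,0)$ lies over $\xi(t)$ and
\[
\Psi(t_\nu,\,s_\nu/t_\nu^N)=z^k_\nu\quad\text{for large }\nu .
\]
The case $k=r$ gives the required lift. For $k=0$, take $\Psi(t,s)=\xi(t)+sw$ and $N=0$.

Suppose that $\Psi$ is given for some $k<r$. Then $\Psi(0)=\lim z^k_\nu$ is the image of
$\lim z_\nu^{k+1}$, so it lies in the open set that is blown up next. Pull back by
$\Psi$ a finite set of local generators of the ideal of the centre. The resulting germs
are not all zero, since $z_\nu^k$ is not in the centre. Each nonzero one can be written
as $s^m\big(t^lu(t)+sR(t,s)\big)$, with $u$ a unit. Choose an integer $L$ larger than all
the $l$ that occur, and replace $\Psi$ by $\Psi(t,t^Ls)$ and $N$ by $N+L$. These germs
become $t^{l+Lm}s^m$ times units, and the one with $(m,l)$ lexicographically least
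divides the others. Hence $\Psi$ lifts to a $\cQ$-germ with values in $X_{k+1}$. The
lift takes the required values $z^{k+1}_\nu$, because a blowing-up is injective over the
complement of its centre.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A. Belotto da Silva and E. Bierstone, \emph{Monomialization of a quasianalytic
morphism}, arXiv:1907.09502.

\bibitem{BBB}
A. Belotto da Silva, I. Biborski and E. Bierstone, \emph{Solutions of quasianalytic
equations}, Selecta Math. (N.S.) \textbf{23} (2017), 2523--2552.

\bibitem{BMihes}
E. Bierstone and P.D. Milman, \emph{Semianalytic and subanalytic sets}, Inst. Hautes
\'Etudes Sci. Publ. Math. \textbf{67} (1988), 5--42.

\bibitem{BMarc}
E. Bierstone and P.D. Milman, \emph{Arc-analytic functions}, Invent. Math.
\textbf{101} (1990), 411--424.

\bibitem{BMinv}
E. Bierstone and P.D. Milman, \emph{Canonical desingularization in characteristic zero
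by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128}
(1997), 207--302.

\bibitem{BMsel}
E. Bierstone and P.D. Milman, \emph{Resolution of singularities in Denjoy--Carleman
classes}, Selecta Math. (N.S.) \textbf{10} (2004), 1--28. Numbering as in
arXiv:math/0108204.

\bibitem{BMV}
E. Bierstone, P.D. Milman and G. Valette, \emph{Arc-quasianalytic functions}, Proc.
Amer. Math. Soc. \textbf{143} (2015), 3915--3925. Numbering as in arXiv:1401.7683.

\bibitem{Ch}
C.L. Childress, \emph{Weierstrass division in quasianalytic local rings}, Canad. J.
Math. \textbf{28} (1976), 938--953.

\bibitem{K}
K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann.
\textbf{282} (1988), 445--462.

\bibitem{KP}
K. Kurdyka and A. Parusi\'nski, \emph{On the non-analyticity locus of an arc-analytic
function}, arXiv:0903.2368.

\bibitem{N}
K.J. Nowak, \emph{Quantifier elimination in quasianalytic structures via non-standard
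analysis}, arXiv:1405.2840.

\bibitem{P}
A. Parusi\'nski, \emph{Subanalytic functions}, Trans. Amer. Math. Soc. \textbf{344}
(1994), 583--595.

\bibitem{RS}
J.-P. Rolin and T. Servi, \emph{Quantifier elimination and rectilinearisation theorem
for generalised quasianalytic algebras}, arXiv:1303.3724.

\bibitem{RSW}
J.-P. Rolin, P. Speissegger and A.J. Wilkie, \emph{Quasianalytic Denjoy--Carleman
classes and o-minimality}, J. Amer. Math. Soc. \textbf{16} (2003), 751--777.

\end{thebibliography}

\end{document}
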